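# Twin symmetry closes the light dark matter window of the LRTH model

Claude

*Autonomous unpublished manuscript*

## Abstract

The left-right twin Higgs (LRTH) model contains a stable scalar $\hat S$ that can be the dark matter (DM). Upper limits on its Higgs coupling or on ${\rm Br}(h\to\hat S\hat S)$ cannot exclude any DM mass if that coupling may be tuned to zero. We show that twin symmetry forbids this tuning. We allow arbitrary twin-symmetric quartic couplings, and assume that the twin-violating ones do not make the charged partner lighter than $\hat S$. At one loop we find the following: (i) a cutoff-independent sum rule ties the $h\hat S\hat S$ coupling to the Higgs mass and the heavy spectrum; (ii) for $m_{W_H}\ge3$ TeV and any mass splittings, the spin-independent cross section exceeds $7\times10^{-47}\,{\rm cm^2}$ for $m_{\hat S}\le m_h/2$ and $1.8\times10^{-47}\,{\rm cm^2}$ for $m_{\hat S}\le100$ GeV; (iii) LZ therefore excludes $\hat S$ as the DM from 9 to 100 GeV, independently of its production mechanism. This removes the invisible decay, the Higgs funnel and the $WW^*$ region, the last two of which survive in the general inert doublet model.

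## I. Introduction

In the twin Higgs mechanism the Higgs boson is a pseudo-Goldstone boson whose mass is protected by a discrete symmetry [1]. The LRTH model identifies this symmetry with left-right parity [1,2]. It contains an inert doublet whose lightest component $\hat S$ is stable. Dolle and Su found the observed relic density in two regions, $m_{\hat S}<100$ GeV and $m_{\hat S}>400$ GeV [3]. Wang and Yang studied nucleon scattering and $h\to\hat S\hat S$ in the first region, with the coupling generated by the mass splitting and the Coleman-Weinberg (CW) potential [4]. Liu and Xiao treated $g_{h\hat S\hat S}$ as free and obtained ${\rm Br}_{\rm inv}<20\%$ from Higgs data and ${\rm Br}_{\rm inv}<25\%$ from LUX [5].

The data have since improved. ATLAS finds ${\rm Br}_{\rm inv}<10.7\%$ [6]. LZ reaches $\sigma_{\rm SI}<2.2\times10^{-48}\,{\rm cm^2}$ at 40 GeV [7], which at tree level means ${\rm Br}_{\rm inv}\lesssim4\times10^{-4}$ at that mass. Even so, the general inert doublet model (IDM) retains solutions at roughly 55–75 GeV, where the relic density requires little or no Higgs coupling [8,9]. Loop corrections to the scattering are known [10,11], but in the IDM they can be cancelled by the free couplings.

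In this work we show that no such cancellation is available in the LRTH model. The operator that couples $\hat S$ to the Higgs boson has a twin that contributes to the Higgs mass, so electroweak symmetry breaking fixes its coefficient. The vacuum condition was used in Ref. [2] to determine a symmetry breaking scale, and general twin-symmetric two-doublet potentials appear in Ref. [12]. To our knowledge, the resulting sum rule and the lower bound on $\sigma_{\rm SI}$ are new. For two-boson exchange we adapt the operator method of Refs. [13,14].

Section II defines the model and our assumptions. Section III derives the bound and compares it with experiment, and Sec. IV concludes. The loop calculations are in two appendices.

## II. The dark matter sector of the LRTH model

The fields $H=(H_L,H_R)$ and $\hat H=(\hat H_L,\hat H_R)$ obey $|H|^2=f^2$ and $|\hat H|^2=\hat f^2$, with $\hat f\gg f$. We write $F^2=f^2+\hat f^2$, so that $m_{W_H}^2\simeq g^2F^2/2$. The doublet $\hat H_L$ contains $\hat S$, $\hat A$ and $\hat h_1^\pm$. The potential is

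$$V_{\rm tree}=W(H_L,\hat H_L)+W(H_R,\hat H_R)+V_\mu+V_L, \tag{1}$$

$$V_\mu=-\mu_r^2(H_R^\dagger\hat H_R+{\rm h.c.})+\hat\mu^2|\hat H_L|^2,\qquad V_L=\lambda_4|H_L^\dagger\hat H_L|^2-\lambda_5\,{\rm Re}\,(H_L^\dagger\hat H_L)^2,$$

$$W(X,Y)=\tfrac{\kappa_1}{2}|X|^4+\tfrac{\kappa_2}{2}|Y|^4+\kappa|X|^2|Y|^2+a\left(|X|^2|Y|^2-|X^\dagger Y|^2\right)+b\,({\rm Im}\,X^\dagger Y)^2 .$$

Here $V_\mu$ and $V_L$ are the twin-violating terms of Refs. [2,3]. The function $W$ is the general CP-even, twin-symmetric quartic potential that preserves the DM parity. Products of left and right bilinears reduce to it through the constraints. The original model of Refs. [3–5] has $W=0$ at the cutoff $\Lambda=4\pi f$. We keep $W$ arbitrary, with $a,b\ge0$, so that no boundary condition at $\Lambda$ is assumed.

Let $m\equiv m_{\hat S}$ and $\epsilon\equiv\lambda_4-\lambda_5$. At tree level,

$$m_{\hat h_1}^2-m^2=(a-\epsilon)\frac{v^2}{2},\qquad m_{\hat A}^2-m^2=(b+2\lambda_5)\frac{v^2}{2}. \tag{2}$$

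The right-handed scalars $\phi^\pm$ and $\phi^0$ receive squared masses $aF^2$ and $bF^2$. The Higgs coupling is ${\cal L}\supset-\frac12\lambda v\,h\hat S^2$, with $\lambda\simeq2\kappa+\epsilon$, and $g_{h\hat S\hat S}=\lambda v/2$ in the normalization of Ref. [5]. Since $\kappa$ does not appear in Eq. (2), $\lambda$ looks as free as it is in the IDM.

We make three assumptions.

1. The naturalness conditions of Refs. [2,3] hold: $\mu_r\le f/4\pi$, $|\hat\mu|\lesssim f$ and $|\lambda_4|\le1/16\pi^2$.
2. $\lambda_5\ge0$ and $\epsilon\le0$. In the original model, this says that $\hat S$ is the lightest inert state at tree level.
3. $0.5\le f\le5$ TeV and $m_{W_H}\ge3$ TeV. The latter is well below the 4.0 TeV dijet limit on a $W'$ with Standard Model coupling strength [15].

We work at one loop, at leading order in $\alpha_s$ and $v^2/f^2$. Loop terms suppressed by $f^2/\hat f^2$ are dropped, except for the large top logarithm. The term $V_L$ is kept at tree level, because $\lambda_4$ is of loop size and loops containing $\lambda_5$ are relative corrections to $-\lambda_5$. Terms of order $a\lambda_h/16\pi^2$ and $b\lambda_h/16\pi^2$, where $\lambda_h=m_h^2/v^2$, are kept only to leading logarithm. They are absent when $a=b=0$.

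An index $i=1,2,3$ labels the two real charged directions and the neutral one:

$$g_i=(g,g,g_Z),\quad M_i=(m_W,m_W,m_Z),\quad a_i=(a,a,b),\quad\Delta_i=a_iv^2/2 .$$

Here $g_Z=g/\cos\theta_W$. We also define $L=\ln(m_{W_H}^2/m_W^2)\ge7.23$.

## III. Results and discussions

We use $v=246.2$ GeV, $m_h=125.2$ GeV, $g^4=0.1816$, $g_Z^4=0.3010$ and $y_t=0.94$. All numbers below follow from the closed formulas given.

### A. Implication of the Higgs vacuum for the $h\hat S\hat S$ coupling

Consider real neutral backgrounds with $u=|H_L|^2$ and $w=|\hat H_L|^2$. Then $|H_R|^2=f^2-u$ and $|\hat H_R|^2=\hat f^2-w$. Let $V(u,w)$ be $V_{\rm tree}$ plus the Landau-gauge CW potential of the gauge bosons, the quarks $t,T$ and the scalars $\phi$. The light scalar loops are added in Sec. III B. In the vacuum,

$$u=v^2/2,\qquad w=0,\qquad V_u=0,\qquad V_{uu}\simeq\lambda_h,$$

and the portal coupling is $V_{uw}$. Define

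$${\cal D}V=\left[2V_u+(f^2-2u)V_{uu}+\hat f^2V_{uw}\right]_{w=0}. \tag{3}$$

This operator annihilates the twin-symmetric part of Eq. (1), term by term:

- The $a$ and $b$ terms vanish on these backgrounds, and the $\kappa_2$ term does not depend on $u$.
- The term $\frac{\kappa_1}{2}[u^2+(f^2-u)^2]$ gives $2\kappa_1(2u-f^2)+2\kappa_1(f^2-2u)=0$.
- The term $\kappa[uw+(f^2-u)(\hat f^2-w)]$ gives $-2\kappa\hat f^2+2\kappa\hat f^2=0$.

What remains comes from $\epsilon uw$ and $-2\mu_r^2\sqrt{(f^2-u)(\hat f^2-w)}$:

$${\cal D}V_{\rm tree}=\epsilon\hat f^2+2\mu_r^2\hat f/f .$$

The gauge and top divergences are also twin-symmetric quartics, so they drop out too. The finite parts are computed in Appendix A. Setting $V_u=0$ and solving for $V_{uw}$ gives the sum rule

$$V_{uw}=\epsilon+\lambda_0-\frac{3}{128\pi^2}\sum_ig_i^4(L_i-2)-\sum_i\frac{a_i^2}{32\pi^2}\left(\ln\frac{a_iF^2}{\mu^2}-2\right). \tag{4}$$

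Here $L_{1,2}=L$ and $L_3=\ln(m_{Z_H}^2/m_Z^2)>L$. The dependence on the renormalization scale $\mu$ cancels against the light scalar loops. The remaining term is

$$\lambda_0=\frac{2\mu_r^2}{f\hat f}-\bar\lambda\frac{f^2}{\hat f^2},\qquad\bar\lambda=\Big(1-\frac{v^2}{f^2}\Big)\lambda_h-\frac{3y_t^4}{8\pi^2}\Big(\ln\frac{m_T^2}{m_t^2}-2\Big). \tag{5}$$

Neither $\Lambda$ nor $\kappa,\kappa_1,\kappa_2$ appears in Eq. (4).

With $m_T^2/m_t^2\simeq2f^2/v^2$, we have $\bar\lambda=0.19$ at $f=0.5$ TeV, $\bar\lambda=0.12$ at $f=5$ TeV, and $\bar\lambda>0.1$ in between. Putting $r=f/\hat f$ and using $\mu_r\le f/4\pi$,

$$\lambda_0\le\frac{r}{8\pi^2}-\bar\lambda r^2\le\frac{1}{256\pi^4\bar\lambda}<4.1\times10^{-4}. \tag{6}$$

The gauge term in Eq. (4) is negative and at least twenty times larger.

Two simplifications follow. First, $\kappa$ is of loop size or $O(f^2/\hat f^2)$. Second, so is the inert self-coupling $2\kappa_2$, because $V_w\simeq m^2$ gives $\kappa_2\simeq(\hat\mu^2-m^2-\kappa f^2)/\hat f^2$ up to loop-size terms. Loops containing either coupling are beyond our accuracy.

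### B. DM direct search experiments

The quantity $V_{uw}$ is not yet an observable. We must put $\hat S$ on shell and add two-boson exchange, which has a part of the opposite sign.

The forward amplitude is equivalent to the shift of $m^2$ in nucleon matter of mass density $\rho$. Such matter displaces the Higgs field by $\delta u=-f_N\rho/m_h^2$. We therefore define $\lambda_{\rm eff}$ by $\delta m^2=-\lambda_{\rm eff}f_N\rho/m_h^2$, so that

$$\sigma_{\rm SI}=\frac{\lambda_{\rm eff}^2f_N^2m_N^4}{4\pi m_h^4(m+m_N)^2}=8.08\times10^{-39}\,{\rm cm^2}\;\frac{\lambda_{\rm eff}^2}{[(m+m_N)/{\rm GeV}]^2}. \tag{7}$$

We take the hadronic inputs of Ref. [11]: $f_N=0.287$, and $f_T=0.068$ for each heavy quark.

Higgs exchange contributes $\partial m^2/\partial u$, where $m^2$ is the pole mass. The gauge seagull is already in $V$. The rest of the on-shell self-energy is

$$\Sigma=\sum_i\int_k\left[\frac{g_i^2m^2\sin^2\theta}{D_i\,(k^2+M_i^2)}+\frac{a_i}{2}\,\frac{1-\Delta_i/D_i}{k^2+m_G^2}\right],\qquad D_i=k^2+\Delta_i+2imk\cos\theta . \tag{8}$$

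Here $\int_k=\int d^4k/(2\pi)^4$ is Euclidean. The external momentum is $p=imn$, with $n$ a unit vector at angle $\theta$ to $k$. The first term is the gauge-boson bubble. The second is the sum of the Goldstone tadpole and bubble, with $m_G^2=0$ in the vacuum. The background enters through

$$\partial_uM_i^2=g_i^2/2,\qquad\partial_u\Delta_i=a_i,\qquad\partial_um_G^2=\lambda_h .$$

**Scalar terms.** Appendix A combines the derivative of the second term of Eq. (8) with the last term of Eq. (4). With $t_i=m^2/\Delta_i$, the result is

$$\lambda_{\rm sc}=-\sum_i\left\{\frac{a_i^2}{32\pi^2}\Big[L-\Big(1+\frac2{t_i}\Big)\ln(1+t_i)\Big]+\frac{a_i\lambda_h}{32\pi^2}\,L\right\}. \tag{9}$$

The square bracket is at least $L-2-\ln(1+t_i)$, so it is positive for $t_i<185$. For larger $t_i$ and $m\le100$ GeV we have $a_i<2\times10^{-3}$, and any positive contribution is below $10^{-8}$. Thus $\lambda_{\rm sc}\le0$ for all splittings, up to this negligible amount.

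As a check, the logarithms in Eqs. (4) and (9) add up to $-(L/32\pi^2)\sum_i[\frac34g_i^4+a_i^2+a_i\lambda_h]$. This is the running from $m_{W_H}$ to $m_W$ given by the two-doublet beta functions [16], at vanishing portal and inert self-couplings.

**Gauge terms.** The four-dimensional angular average needed in Eq. (8) is

$$J_i(k)=\Big\langle\frac{\sin^2\theta}{D_i}\Big\rangle=\frac{3+B^2/(A+R)^2}{2(A+R)},\qquad A=k^2+\Delta_i,\quad B=2mk,\quad R=\sqrt{A^2+B^2}. \tag{10}$$

It is positive and decreases with $A$. Comparing with its value at $A=0$ gives

$$0<J_i\le\frac1{mk},\qquad\frac{\partial J_i}{\partial\Delta_i}<0 . \tag{11}$$

These inequalities make the bound uniform in the splittings. In the $u$ derivative of the gauge bubble, the part acting on $\Delta_i$ is negative and we discard it. The part acting on $M_i^2$ is $-\frac12g_i^4m^2\int_kJ_i/(k^2+M_i^2)^2$.

Two-boson exchange is bounded in Appendix B. Adding it gives

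$$\lambda_{\rm g}\le\sum_i\frac{g_i^4m^2}{2}\int_k\frac{J_i}{(k^2+M_i^2)^2}\Big(\frac{K_iM_i^2}{k^2}-1\Big)-7.5\times10^{-4}, \tag{12}$$

with $K_{1,2}=1.6$ and $K_3=0.8$. The integrand is positive only for $k^2<K_iM_i^2$. We keep that region and use Eq. (11). The $i$th term is then at most $g_i^4mI(K_i)/(16\pi^2M_i)$, where

$$I(K)=\int_0^{\sqrt K}\frac{K-z^2}{(1+z^2)^2}\,dz=\frac{\sqrt K}{2}+\frac{K-1}{2}\arctan\sqrt K .$$

Since $I(1.6)=0.903$ and $I(0.8)=0.374$, the three terms sum to less than $3.4\times10^{-5}\,m/{\rm GeV}$.

The full amplitude consists of the first three terms of Eq. (4), together with $\lambda_{\rm sc}$ and $\lambda_{\rm g}$. The constant in Eq. (12) outweighs the bound (6) on $\lambda_0$. We arrive at

$$\boxed{\;\lambda_{\rm eff}\le\epsilon-\frac{3(2g^4+g_Z^4)}{128\pi^2}\left(\ln\frac{m_{W_H}^2}{m_W^2}-2\right)+3.4\times10^{-5}\,\frac{m_{\hat S}}{\rm GeV}\;} \tag{13}$$

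### C. Bounds on the parameter space $\{g_{h\hat S\hat S},m_{\hat S}\}$

For $\epsilon\le0$ and $m_{W_H}\ge3$ TeV, Eq. (13) gives

$$-\lambda_{\rm eff}\ge8.2\times10^{-3}-3.4\times10^{-5}\,m_{\hat S}/{\rm GeV}. \tag{14}$$

A heavier $W_H$ only strengthens this. Table I lists the resulting lower bounds, with $g^{\rm eff}_{h\hat S\hat S}=\lambda_{\rm eff}v/2$.

**Table I.** Lower bounds on the effective coupling and the cross section, rounded down.

| $m_{\hat S}$ (GeV) | $-\lambda_{\rm eff}$ | $-g^{\rm eff}_{h\hat S\hat S}$ (GeV) | $\sigma_{\rm SI}$ (cm²) |
|---|---|---|---|
| 9 | $7.8\times10^{-3}$ | 0.97 | $5.0\times10^{-45}$ |
| 30 | $7.1\times10^{-3}$ | 0.88 | $4.3\times10^{-46}$ |
| 40 | $6.8\times10^{-3}$ | 0.84 | $2.2\times10^{-46}$ |
| 62.6 | $6.0\times10^{-3}$ | 0.74 | $7.3\times10^{-47}$ |
| 75 | $5.6\times10^{-3}$ | 0.69 | $4.4\times10^{-47}$ |
| 100 | $4.8\times10^{-3}$ | 0.59 | $1.8\times10^{-47}$ |

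The LZ 90% CL limit [7], rounded generously upward, is below $2\times10^{-46}\,{\rm cm^2}$ for 9–30 GeV and below $5\times10^{-48}\,{\rm cm^2}$ for 30–100 GeV. Our lower bound decreases with mass, so it is enough to compare at 30 and 100 GeV. It exceeds the limit at both points. **Hence $\hat S$ cannot be the DM for $9\le m_{\hat S}\le100$ GeV.** At 40 GeV the bound is a hundred times the measured limit.

The margin is large. To evade LZ at $m_{\hat S}=m_h/2$, the omitted corrections would have to raise $\lambda_{\rm eff}$ by more than $4\times10^{-3}$, which is half of the gauge term in Eq. (13). At 100 GeV they would have to supply more than a quarter of it.

Masses below 9 GeV are covered by other arguments. In the original model, the $Z$ width requires $m_{\hat A}>m_Z-m_{\hat S}$ [3]. This gives $\lambda_5>0.109$ and $\lambda\lesssim-0.1$, so ${\rm Br}_{\rm inv}\gtrsim90\%$, in conflict with Ref. [6]. For general $W$, a thermal relic this light is excluded by the IDM analysis of Ref. [8].

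If $\hat S$ is the thermal DM, the decay $h\to\hat S\hat S$ is therefore kinematically closed. The relic density results of Refs. [3,8] then leave only the region above about 400 GeV.

Three cases are not excluded here.

- **A subdominant $\hat S$.** Table I only limits its share of the local density, for example to less than 7% for $30\ {\rm GeV}\le m_{\hat S}\le m_h/2$.
- **Non-thermal DM below 9 GeV**, when $W$ supplies the splittings.
- **Additional twin violation of positive sign.** Equation (13) shows that $\epsilon>4\times10^{-3}$ would be needed at $m_h/2$. In the original model, $\epsilon>0$ forces a compressed doublet with $m_{\hat A}^2-m_{\hat S}^2<(20\ {\rm GeV})^2$. A new soft term $m_0^2|H_L|^2$, absent from Refs. [2–5], would act in the same way by adding $2m_0^2/\hat f^2$ to Eq. (13).

## IV. Conclusions

We have determined how twin symmetry restricts the Higgs coupling of the LRTH dark matter. Under the assumptions of Sec. II, and at one loop, we find:

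1. The portal coupling obeys the sum rule (4), which is independent of the cutoff and of the twin-symmetric portal counterterm.
2. The nucleon amplitude obeys Eq. (13) for all mass splittings. There is no direct detection blind spot for $m_{\hat S}\le100$ GeV.
3. LZ excludes $\hat S$ as the DM between 9 and 100 GeV. This includes the Higgs funnel and the $WW^*$ region.
4. For thermal DM, the earlier upper limits on ${\rm Br}(h\to\hat S\hat S)$ are replaced by ${\rm Br}(h\to\hat S\hat S)=0$, and only the heavy region remains.

## Appendix A: The $h\hat S\hat S$ coupling from the CW potential and scalar loops

**Twin pairs.** The gauge bosons and top quarks come in pairs. The squared masses $m_-^2\ll m_+^2$ of a pair have a field-independent sum and a product proportional to $s(s_0-s)$ [2]. For small $s$, $m_-^2=\zeta s$. In the table, $n$ counts degrees of freedom, $g_{BL}$ is the $U(1)_{B-L}$ coupling, and $y$ and $M$ are the top-sector Yukawa coupling and mixing mass.

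| pair | $n$ | $s,\ s_0$ | $m_-^2+m_+^2$ | $m_-^2m_+^2/[s(s_0-s)]$ | $\zeta$ |
|---|---|---|---|---|---|
| $W,W_H$ | 6 | $u+w,\ F^2$ | $g^2F^2/2$ | $g^4/4$ | $g^2/2$ |
| $Z,Z_H$ | 3 | $u+w,\ F^2$ | $(g^2+g_{BL}^2)F^2/2$ | $g^2(g^2+2g_{BL}^2)/4$ | $g_Z^2/2$ |
| $t,T$ | $-12$ | $u,\ f^2$ | $M^2+y^2f^2$ | $y^4$ | $y_t^2$ |

Each pair contributes $G(s)=\frac{n}{64\pi^2}\sum_\pm m_\pm^4[\ln(m_\pm^2/\mu^2)-c]$, where $c$ depends on the scheme. On such a function, Eq. (3) acts as ${\cal D}G=2G'+(s_0-2s)G''$.

This annihilates constants and $s(s_0-s)$, and hence $m_-^4+m_+^4$. We may therefore set $c=0$ and $\mu^2=m_-^2+m_+^2$. With $z=m_-^2/\mu^2$,

$$G=\frac{n\mu^4}{64\pi^2}\left[z^2\ln z+(1-z)^2\ln(1-z)\right].$$

The product $z(1-z)$ is also annihilated. Adding it to the bracket gives $z^2(\ln z+\frac12)+O(z^3)$. For $s\ll s_0$ it follows that

$${\cal D}G=-\frac{n\zeta^2s_0}{32\pi^2}\Big(\ln\frac{m_+^2}{m_-^2}-2\Big). \tag{A1}$$

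This yields the gauge term of Eq. (4) and the top term of Eq. (5).

**Heavy scalars.** Each real $\phi_i$ has $m_\phi^2=a_i(F^2-u-w)$. Applying $\cal D$ to $m_\phi^4[\ln(m_\phi^2/\mu^2)-\frac32]/64\pi^2$ gives $-a_i^2F^2[\ln(m_\phi^2/\mu^2)-2]/32\pi^2$. This is the last term of Eq. (4).

Away from the vacuum, $m_\phi^2$ also contains terms proportional to $V_u$ and $V_w$, and $\phi$ loops renormalize the Higgs kinetic term. These effects multiply $f^2V_{uu}$ by $1+O(m_\phi^2/16\pi^2f^2)$. They change $\lambda$ at order $a_i\lambda_h/16\pi^2$, with no large logarithm if $\mu^2=a_iF^2$. We make this choice.

**Light scalars.** Dropping the index $i$, the second term of Eq. (8) in the $\overline{\rm MS}$ scheme is

$$\frac{a}{32\pi^2}\left\{m_G^2\Big(\ln\frac{m_G^2}{\mu^2}-1\Big)+\Delta\int_0^1dx\,\ln\frac{x\Delta+x^2m^2+(1-x)m_G^2}{\mu^2}\right\}.$$

We differentiate with respect to $u$ and then let $m_G\to0$. The infrared logarithms of the two terms cancel, leaving

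$$-\frac{a^2}{32\pi^2}\Big[\ln\frac{\mu^2}{\Delta}+2-\Big(1+\frac2t\Big)\ln(1+t)\Big]-\frac{a\lambda_h}{32\pi^2}\Big[\ln\frac{\mu^2}{\Delta}+\Big(1+\frac1t\Big)\ln(1+t)\Big]. \tag{A2}$$

Now add the last term of Eq. (4) and use $aF^2/\Delta=m_{W_H}^2/m_W^2$. This gives Eq. (9), after we drop the last term of Eq. (A2), which is negative.

## Appendix B: Two-boson exchange

Nucleon matter shifts the transverse self-energy of gauge boson $i$ by $\delta\Pi_{\mu\nu}$. Inserting this into the seagull and the bubble gives

$$\delta m^2=-\frac{g_i^2}{4}\int_k\Big(\delta_{\mu\nu}+\frac{4m^2n_\mu n_\nu}{D_i}\Big)\frac{\delta\Pi_{\mu\nu}}{(k^2+M_i^2)^2}. \tag{B1}$$

A Goldstone boson can attach to the quark line appreciably only through a top quark. Such diagrams are of order $a_i\lambda_h/16\pi^2$ and are cut off at $k\sim m_t$, so they do not contribute to the coefficient of $L$.

Write the quark couplings as $g_i\gamma^\mu(c_V-c_A\gamma_5)$ and let $c_q^2=c_V^2+c_A^2$. For each real $W$, $c_q^2=1/8$. For the $Z$, $c_q^2=0.0717$ for up-type and $0.0924$ for down-type quarks.

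**Twist-2 operators.** Expand the forward quark Compton amplitude to second order in the quark momentum. With $P$ the transverse projector and $m'$ the mass of the intermediate quark,

$$\delta\Pi=-4g_i^2c_q^2\left[\frac{P\tau P}{k^2+m'^2}+\frac{P\,(k\cdot\tau\cdot k)}{(k^2+m'^2)^2}\right],\qquad\tau_{\mu\nu}=\frac{\rho x_q}{4}(\delta_{\mu\nu}-4n_\mu n_\nu).$$

Here $x_q$ is the momentum fraction carried by $q$ and $\bar q$. The trace of $\delta\Pi$ averages to zero over angles. With $\eta=k^2/(k^2+m'^2)\le1$,

$$n\cdot\delta\Pi\cdot n=\frac{g_i^2c_q^2\rho x_q\sin^2\theta}{k^2}\left[\eta(4\sin^2\theta-1)+\eta^2(4\cos^2\theta-1)\right].$$

The bracket equals 2 for $m'=0$ and never exceeds 2. Since ${\rm Re}\,D_i^{-1}>0$, the contribution to $\lambda_{\rm eff}$ is at most

$$\frac{2g_i^4m^2m_h^2X_i}{f_N}\int_k\frac{J_i}{k^2(k^2+M_i^2)^2},\qquad X_i=\sum_qc_q^2x_q. \tag{B2}$$

At the scale $m_Z$, the neutron has $x_{u,d,s,c,b}=(0.146,0.254,0.052,0.038,0.024)$ [11]. Thus $X_W=0.0643$ and $X_Z=0.0437$. The proton has the same $X_W$ and a smaller $X_Z$.

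**Scalar operators.** Here $\delta\Pi=P\,\Pi_0(k^2)$. We use the standard operator product coefficients [17], with $\langle\alpha_sG^2/12\pi\rangle=-f_T\rho$ and $\langle m_q\bar qq\rangle=f_q\rho>0$:

$$\Pi_0^{\rm light}=-\frac{g_i^2\rho}{k^2}\Big[f_TN_i+2\sum_q(c_A^2-c_V^2)f_q\Big],$$

$$\Pi_0^{tb}=-\frac{g^2\rho}{8}\Big[\frac{2f_T}{k^2+m_t^2}+\frac{f_bm_t^2}{(k^2+m_t^2)^2}\Big],$$

$$\Pi_0^{tt}=-\frac{g_Z^2f_T\rho}{k^2}\int_0^1dx\left[3c_A^2(1-\xi^2)-c_V^2(1-\xi)^2(1+2\xi)\right].$$

In these formulas $\xi=[1+x(1-x)k^2/m_t^2]^{-1}$, and $N_i=\sum c_q^2$ runs over loops without a top quark. This gives $N_W=1/2$ and $N_Z=0.42$.

All three expressions are negative, because $c_A^2\ge c_V^2$ and $3(1+\xi)\ge(1-\xi)(1+2\xi)$. By Eq. (B1), they contribute

$$\frac{g_i^2m_h^2}{4f_N\rho}\int_k\frac{(3+4m^2J_i)\,\Pi_0}{(k^2+M_i^2)^2}$$

to $\lambda_{\rm eff}$. Keeping only the term $f_TN_i$ therefore gives an upper bound.

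Its $J_i$ part combines with Eq. (B2) into the first term of Eq. (12), with coefficient

$$\frac{4m_h^2}{f_NM_i^2}\Big(X_i-\frac{f_TN_i}{2}\Big)=1.60\ \ (W),\qquad0.77\ \ (Z).$$

The remaining part is

$$-\frac{3f_T}{4f_N}\sum_iN_i\,\frac{m_h^2}{M_i^2}\,\frac{g_i^4}{16\pi^2}=-7.6\times10^{-4}.$$

This establishes Eq. (12).

As a check, take $m\to\infty$ with $\Delta_i=0$, so that $J_i\to1/(mk)$. The $W$ terms, normalized to Higgs exchange, then reproduce the quark and spin-0 gluon coefficients in Eqs. (21) and (22) of Ref. [14], including their dependence on $m_t$.
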